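\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The projective Schwarzian and univalence criteria]{
The projective Schwarzian derivative and univalence criteria:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Sugawa gave a necessary condition and a sufficient condition
for univalence on the unit disk in terms of the projective Schwarzian
derivative $Vf$ of virtual order $3.$
We give a short, self-contained proof of their theorem.
The singular integral representation behind their sufficient condition
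is replaced by the maximum principle on a single circle.
This also yields the best possible bound for the norm of the classical
Schwarzian in terms of that of $Vf,$ and raises the constant in the
sufficient condition from $3/2$ to $128/(25\sqrt5)\approx2.2897.$
\end{abstract}

\maketitle

\section{Introduction}

The Schwarzian derivative
$$
Sf=\left(\frac{f''}{f'}\right)'-\frac12\left(\frac{f''}{f'}\right)^2
$$
measures how far a nonconstant meromorphic function $f$ is from being a
M\"obius transformation.
If $M$ and $T$ are M\"obius transformations, then
\begin{equation}\label{eq:chain}
S(M\circ f\circ T)=(Sf)\circ T\cdot(T')^2.
\end{equation}
On the unit disk $\D=\{z\in\C:|z|<1\},$ this rule allows an estimate
at the origin to be carried to every other point.

The derivative $(Sf)'$ obeys no rule of this kind.
Analogues of $Sf$ of higher order were introduced by Aharonov
\cite{Ahar69} and Tamanoi \cite{Tam96}, and conditions for univalence
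involving such operators were studied in \cite{Ahar69} and by Harmelin
\cite{Har82}.
Kim and Sugawa \cite{KS} restored the invariance by differentiating
covariantly with respect to a conformal metric.
For the hyperbolic metric of $\D,$ their \emph{projective Schwarzian
derivative of virtual order $3$} is
\begin{equation}\label{eq:Vf}
Vf(z)=(Sf)'(z)-\frac{4\bar z}{1-|z|^2}Sf(z).
\end{equation}

The model for univalence criteria of this type is the following theorem
of Nehari \cite{Neh49}.

\begin{Thm}[Nehari]\label{Thm:N}
A nonconstant meromorphic function $f$ on $\D$ with $\|Sf\|_2\le2$
is univalent.
\end{Thm}

Here and below,
$$
\|\varphi\|_c=\sup_{z\in\D}(1-|z|^2)^c|\varphi(z)|.
$$
The counterpart for $Vf$ is the main theorem of \cite{KS}.

\begin{Thm}[Kim and Sugawa]\label{Thm:KS}
Every univalent meromorphic function $f$ on $\D$ satisfies
$\|Vf\|_3\le16,$ and $16$ is best possible.
Every nonconstant meromorphic function $f$ on $\D$ with
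$\|Vf\|_3\le3/2$ is univalent.
\end{Thm}

In \cite{KS}, the first assertion is read off from a coefficient
inequality of Schiffer.
The second is reduced to Theorem \ref{Thm:N} by the estimate
$\|Sf\|_2\le(4/3)\|Vf\|_3,$ and this estimate takes most of the work.
It rests on a representation of $Sf$ as a singular integral of $Vf$ over
the disk, which is derived from growth estimates for a differential
equation along radii, the Cauchy transform, Weyl's lemma and Liouville's
theorem.

We replace all of that by the observation that
$$
zVf(z)=z(Sf)'(z)-Sf(z)\qquad\text{on the circle } |z|=1/\sqrt5.
$$
The right-hand side is holomorphic and equals $-Sf(0)$ at the origin,
so the maximum principle bounds $Sf(0)$ in terms of $Vf.$
The bound obtained in this way is the best possible one, and
Theorem \ref{Thm:KS} follows in a stronger form.

\begin{thm}\label{thm:main}
The following hold for a nonconstant meromorphic function $f$ on $\D.$
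\begin{enumerate}
\item[(i)] If $f$ is univalent, then $\|Vf\|_3\le16,$ with equality for
$f(z)=(1+z^3)^{2/3}/z.$
\item[(ii)] If $\|Vf\|_3\le128/(25\sqrt5)\approx2.2897,$ then $f$ is
univalent.
\end{enumerate}
\end{thm}

We do not determine the largest constant admissible in (ii).
By \cite[Example 6.4]{KS}, it is at most $16\sqrt3/9\approx3.0792.$

The new step is Proposition \ref{prop:main}.
The device of freezing $|z|^2$ on a circle is familiar for the expression
$(1-|z|^2)f''/f'-2\bar z$ in the theory of linear-invariant families,
which goes back to Pommerenke \cite{Pom64}, but we have not seen it
applied to $Vf.$
The reduction to the origin and the use of the theorems of Schiffer and
Nehari are taken from \cite{KS}.

The paper is arranged as follows.
Section 2 verifies the invariance of $Vf,$ and Section 3 compares the
norms of $Sf$ and $Vf.$
Section 4 contains proofs of the two classical theorems, which are quoted
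in \cite{KS}; a reader who knows them may skip it.
Theorem \ref{thm:main} is deduced in Section 5.

\section{Invariance of the projective Schwarzian}

The following is a special case of \cite[Corollary 5.2]{KS}.
We check it directly.

\begin{lem}\label{lem:inv}
Let $f$ be nonconstant and meromorphic on $\D,$ and let
$F=M\circ f\circ T,$ where $M$ is a M\"obius transformation and $T$ is an
analytic automorphism of $\D.$
Then $\|SF\|_2=\|Sf\|_2$ and $\|VF\|_3=\|Vf\|_3.$
Moreover,
\begin{equation}\label{eq:sup}
\|Sf\|_2=\sup_T|S(f\circ T)(0)|,\qquad
\|Vf\|_3=\sup_T|V(f\circ T)(0)|,
\end{equation}
where $T$ runs over all analytic automorphisms of $\D.$
\end{lem}

\begin{proof}
Applying $\partial/\partial z$ to the logarithm of the identity
$(1-|z|^2)|T'|=1-|T|^2,$ we get
$$
\frac{T''}{2T'}-\frac{\bar z}{1-|z|^2}=-\frac{\overline T\,T'}{1-|T|^2}.
$$
Together with \eqref{eq:chain}, this gives $VF=(Vf)\circ T\cdot(T')^3.$
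Hence, with $w=T(z),$
\begin{align*}
(1-|z|^2)^2|SF(z)|&=(1-|w|^2)^2|Sf(w)|,\\
(1-|z|^2)^3|VF(z)|&=(1-|w|^2)^3|Vf(w)|.
\end{align*}
Taking suprema over $z$ gives the equality of the norms.
Setting $z=0$ and taking suprema over $T$ gives \eqref{eq:sup}.
\end{proof}

\section{Comparison of the projective and classical Schwarzians}

At a point $a$ where $f$ has multiplicity $m\ge2,$ the expansion of $Sf$
begins with $\frac12(1-m^2)(z-a)^{-2}.$
Then $|Sf|$ and $|Vf|$ grow like $|z-a|^{-2}$ and $|z-a|^{-3},$
respectively.
Thus, if either $\|Sf\|_2$ or $\|Vf\|_3$ is finite, then $f$ is locally
univalent and $Sf$ is holomorphic on $\D.$

\begin{prop}\label{prop:main}
Every nonconstant meromorphic function $f$ on $\D$ satisfies
$$
\|Sf\|_2\le\frac{25\sqrt5}{64}\,\|Vf\|_3.
$$
\end{prop}

\begin{proof}
We may assume that $\|Vf\|_3<\infty,$ so that $Sf$ is holomorphic.
On the circle $|z|=1/\sqrt5$ we have $4|z|^2=1-|z|^2.$
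By \eqref{eq:Vf}, the function $zVf(z)$ therefore agrees on this circle
with the holomorphic function $z(Sf)'(z)-Sf(z).$
The maximum principle, applied to the latter, gives
$$
|Sf(0)|\le\max_{|z|=1/\sqrt5}|zVf(z)|
\le\frac1{\sqrt5}\left(\frac54\right)^3\|Vf\|_3
=\frac{25\sqrt5}{64}\,\|Vf\|_3.
$$
Now replace $f$ by $f\circ T$ and use Lemma \ref{lem:inv}.
\end{proof}

\begin{example}\label{ex:exp}
For $f(z)=e^z$ we have $Sf=-1/2$ and $Vf(z)=2\bar z/(1-|z|^2).$
The maximum of $r(1-r^2)^2$ on $[0,1]$ is $16/(25\sqrt5),$ attained at
$r=1/\sqrt5.$
Hence $\|Sf\|_2=1/2$ and $\|Vf\|_3=32/(25\sqrt5),$ and equality holds in
Proposition \ref{prop:main}.
\end{example}

\section{Two classical estimates}

We begin with the inequality of Schiffer \cite{Sch38}; see also
\cite[Theorem 4.6]{Dur83}.
The proof is not new in substance.
It follows the known elementary route through an omitted value, a
square-root transform and a Grunsky inequality (compare \cite{Dur71} and
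\cite{Dur83}), and we obtain the one instance of that inequality which is
needed from Green's formula.

\begin{lem}[Schiffer]\label{lem:Sch}
If $g(z)=z^{-1}+b_0+b_1z+b_2z^2+\cdots$ is meromorphic and univalent on
$\D,$ then $|b_2|\le2/3.$
\end{lem}

\begin{proof}
For $0<|t|<1,$ passing from $g(z)$ to $tg(tz)$ multiplies $b_2$ by $t^3.$
It therefore suffices to treat the case where $g$ is univalent on a
neighborhood of $\overline\D$ and $b_2\ge0.$

The set $\{w\in\C:w^3\notin[0,\infty)\}$ consists of three disjoint open
sectors of angle $2\pi/3$ with vertex $0.$
The curve $\theta\mapsto b_0-g(e^{i\theta})$ has mean value $0,$ so it
cannot lie in one of these sectors.
Being connected, it cannot lie in their union.
Thus $(b_0-g(\zeta))^3\ge0$ for some $\zeta$ with $|\zeta|=1.$
After subtracting $g(\zeta)$ from $g,$ we may assume that $g$ has no zeros
in $\D$ and that $b_0^3\ge0.$

We can now form the odd function
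$$
h(z)=\sqrt{g(z^2)}=z^{-1}+c_1z+c_3z^3+c_5z^5+\cdots,\qquad z\in\D.
$$
It is univalent, since $h(z_1)=h(z_2)$ forces $z_1=\pm z_2,$ while
$h(-z)=-h(z)\ne h(z)$ for $z\ne0.$
Squaring gives $b_0=2c_1$ and $b_2=2c_5+2c_1c_3.$
With $P(w)=w^3-3c_1w,$ we find that
$$
H(z):=P(h(z))=z^{-3}+\sum_{n=1}^\infty d_nz^n,
$$
where
$$
d_3=3c_5+3c_1c_3+c_1^3=\tfrac32b_2+\tfrac18b_0^3\ge\tfrac32b_2.
$$

For $0<r<1,$ the function $h$ maps $|z|<r$ onto the exterior of a Jordan
curve.
So $h(re^{i\theta})$ runs clockwise around the interior $G_r$ of that
curve, and Green's formula gives
$$
0\le\frac1\pi\iint_{G_r}|P'|^2\,dA
=-\frac1{2\pi i}\int_{|z|=r}\overline H\,H'\,dz
=3r^{-6}-\sum_{n=1}^\infty n|d_n|^2r^{2n}.
$$
Letting $r\to1,$ we obtain $|d_3|\le1,$ and hence $b_2\le2/3.$
\end{proof}

Next we recall Nehari's argument \cite{Neh49}, with the integral
inequality it needs obtained by completing a square.

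\begin{proof}[Proof of Theorem \ref{Thm:N}]
Suppose that $\|Sf\|_2\le2$ and that $f$ is not univalent.
By Lemma \ref{lem:inv}, we may assume that $f(0)=f(b)=0$ with $0<b<1.$
Since $f$ is locally univalent, its poles are simple, and $1/f'$ is
holomorphic with double zeros at these poles and no other zeros.
Thus $v=(f')^{-1/2}$ and $u=fv$ can be defined as holomorphic functions
on $\D.$
Differentiation gives $v''=-\frac12(Sf)v$ and $u'v-uv'=1,$ whence
$$
u''=-\tfrac12(Sf)u,\qquad u(0)=u(b)=0,\qquad u'(0)\ne0.
$$
The function $q(x)=x/(1-x^2)$ satisfies $q'-q^2=(1-x^2)^{-2}.$
Integrating by parts, we get
\begin{align*}
0<\int_0^b|u'+qu|^2\,dx
&=\int_0^b\bigl(|u'|^2-(q'-q^2)|u|^2\bigr)\,dx\\
&=\int_0^b\left(\frac{\Re Sf(x)}2-\frac1{(1-x^2)^2}\right)|u|^2\,dx\le0,
\end{align*}
a contradiction.
\end{proof}

\section{Applications to univalence criteria}

\begin{proof}[Proof of Theorem \ref{thm:main}]
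(i) Univalence is preserved when $f$ is replaced by $f\circ T,$ so by
\eqref{eq:sup} it suffices to bound $|Vf(0)|$ for univalent $f.$
Choose a M\"obius transformation $M$ such that
$$
g(z)=M(f(z))=z^{-1}+b_0+b_1z+b_2z^2+\cdots.
$$
Then $g''/g'=-2z^{-1}-2b_1z-6b_2z^2+O(z^3),$ and so
$$
Sf(z)=Sg(z)=-6b_1-24b_2z+O(z^2).
$$
By Lemma \ref{lem:Sch},
$$
|Vf(0)|=|(Sf)'(0)|=24|b_2|\le16.
$$

The function $g(z)=(1+z^3)^{2/3}/z=z^{-1}+\frac23z^2+\cdots$ has
$|Vg(0)|=16.$
It is univalent on $\D.$
Indeed, $g(z)^3=z^3+2+z^{-3}$ and $w+1/w$ is injective on $\D,$ so
$g(z_1)=g(z_2)$ implies $z_1^3=z_2^3.$
The numerators $(1+z_j^3)^{2/3}$ are then equal and nonzero, and
$z_1=z_2$ follows.
Hence $\|Vg\|_3=16.$

(ii) If $\|Vf\|_3\le128/(25\sqrt5),$ then $\|Sf\|_2\le2$ by
Proposition \ref{prop:main}, and $f$ is univalent by
Theorem \ref{Thm:N}.
\end{proof}

Since $3/2<128/(25\sqrt5),$ this also proves Theorem \ref{Thm:KS}.

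\begin{rem}
By Example \ref{ex:exp}, applied to $f(z)=e^{az}$ in place of $e^z,$
equality in Proposition \ref{prop:main} occurs for every value of
$\|Sf\|_2=|a|^2/2.$
Thus $128/(25\sqrt5)$ is the largest $C$ for which $\|Vf\|_3\le C$ implies
$\|Sf\|_2\le2.$
Any further improvement of (ii) must use more than
Theorem \ref{Thm:N}.
\end{rem}

\end{document}
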